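\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\spl}{\mathrm{split}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Split reductions of abelian surfaces and Frobenius-stable lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

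\begin{abstract}
We bound the number of primes of norm at most $x$ at which an absolutely simple abelian surface over a number field has geometrically split reduction. If the geometric endomorphism ring is $\Z$, the Generalized Riemann Hypothesis gives $O(x^{13/14})$. The previous exponents, due to T.~Wang, were $41/42$ under this hypothesis and $21/22$ with Artin's conjecture added. We also prove that no nonnegative sieve weight in the effective Chebotarev theorem gives an exponent below $13/14$, even with Artin's conjecture. For real multiplication we lower the exponent from $11/12$ to $5/6$. For complex multiplication the order of magnitude is $x^{1/2}/\log x$, unconditionally. The method gives explicit power savings from any zero-free half-plane, and it applies to generic abelian varieties of every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$ and an absolutely simple abelian variety $A/K$ of dimension $g\geq 2$, whose conductor has norm $N_A$. The reduction $\overline A_\fp$ at a prime $\fp\nmid N_A$ need not be simple. We count the primes where simplicity is lost by
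\begin{align*}
\pi_{A,\spl}(x)&=\#\{\fp\nmid N_A: N(\fp)\leq x,\ \overline A_\fp \text{ is not simple}\},\\
\pi'_{A,\spl}(x)&=\#\{\fp\nmid N_A: N(\fp)\leq x,\ \overline A_\fp \text{ is not absolutely simple}\}.
\end{align*}
Clearly $\pi_{A,\spl}(x)\leq\pi'_{A,\spl}(x)$.

Murty and Patankar \cite{MP} predicted that, after a finite extension of $K$, these primes have density zero exactly when $\End_{\overline K}(A)$ is commutative. For surfaces this is known; see \cite{Ch,MP,Ac09,Zy}. For a principally polarized surface with $\End_{\overline K}(A)=\Z$, Achter and Howe \cite[Conjecture 1.1]{AH} expect that
\begin{equation}\label{AH}
\pi_{A,\spl}(x)\sim C_{A/K}\frac{x^{1/2}}{\log x}.
\end{equation}

The first power savings were obtained by Achter \cite{Ac12} and Zywina \cite[Theorem 9.2]{Zy}, using the large sieve and the Generalized Riemann Hypothesis for Dedekind zeta functions (GRH). When the monodromy group is $\GSp_{2g}$, their exponent is $1-1/(8g^2+6g+8)$. Wang \cite{Wa} improved the bounds for surfaces, and went further under Artin's Holomorphy Conjecture (AHC). The table compares the exponents of $x$. Here RM and CM mean real and complex multiplication defined over $K$.
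\[
\begin{array}{l|cccc}
 & \text{\cite{Ac12,Zy}, GRH} & \text{\cite{Wa}, GRH} & \text{\cite{Wa}, GRH and AHC} & \text{this paper}\\ \hline
\End_{\overline K}(A)=\Z & 51/52 & 41/42 & 21/22 & 13/14\ \text{(GRH)}\\
\text{RM} & 35/36 & 11/12 & 6/7 & 5/6\ \text{(GRH)}\\
\text{CM} & 19/20 & 2/3 & 2/3 & 1/2\ \text{(unconditional)}
\end{array}
\]
For RM surfaces attached to newforms, Amri \cite{Am} recently obtained the exponent $6/7$ from conjectures on motivic $L$-functions.

For $\frac12\leq\theta<1$, let $\mathrm Z(\theta)$ be the statement that no Dedekind zeta function has a zero with real part greater than $\theta$. Thus $\mathrm Z(\frac12)$ is GRH. Call $A$ \emph{generic} if $\Gal(K(A[m])/K)=\GSp_{2g}(\Z/m\Z)$ for all $m$ coprime to some fixed positive integer. By a theorem of Serre \cite[Th\'eor\`eme 3]{Se86}, this holds if $\End_{\overline K}(A)=\Z$ and $g$ is $2$, $6$ or odd.

\begin{theorem}\label{main}
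Let $A/K$ be an abelian surface with $\End_{\overline K}(A)=\Z$. Under GRH,
\[
\pi'_{A,\spl}(x)\ll_{A,K}x^{13/14}.
\]
More generally, if $A/K$ is generic of dimension $g\geq2$ and $\mathrm Z(\theta)$ holds, then
\[
\pi'_{A,\spl}(x)\ll_{A,K,\theta}x^{1-\frac{1-\theta}{4g-1}}.
\]
\end{theorem}

\begin{theorem}\label{RM}
Let $A/K$ be an abelian surface for which $\End_K(A)=\End_{\overline K}(A)$ is an order in a real quadratic field $F$. Under $\mathrm Z(\theta)$,
\[
\pi'_{A,\spl}(x)\ll_{A,K,\theta}\frac{x^{(2+\theta)/3}}{(\log x)^{2/3}}.
\]
In particular, GRH gives the exponent $5/6$.
\end{theorem}

\begin{theorem}\label{CM}
Let $A/K$ be an abelian surface for which $\End_K(A)=\End_{\overline K}(A)$ is an order in a quartic CM field $F$. Then, unconditionally,
\[
\pi'_{A,\spl}(x)\asymp_{A,K}\frac{x^{1/2}}{\log x}.
\]
\end{theorem}

Some comments are in order. Following the zero-free half-plane for Dirichlet $L$-functions announced in \cite{Op}, a preprint of Liu \cite[Corollary 19.2]{Li} asserts $\mathrm Z(\theta)$ for an absolute constant $\theta<1$; see also \cite{FSW}. Granting that result, which we have not verified, Theorems \ref{main} and \ref{RM} give unconditional power savings. Theorem \ref{CM} is elementary and close to the results of Goren \cite{Go}, and it may be known to experts. We include it because it settles the third case of \cite{Wa}.

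We do not reach the exponent $1/2$ in \eqref{AH}. Nor do we supersede the exponents $5/6$ (generic) and $2/3$ (RM) that \cite{Wa} derives from an additional pair correlation conjecture. We can show, however, that $13/14$ is the limit of sieving with the Chebotarev theorem.

For a class function $\Phi=\sum_\chi\widehat\Phi(\chi)\chi$ on $\GSp_4(\Z/m\Z)$, expanded in irreducible characters, let $\E\Phi$ be its mean and put $\lambda(\Phi)=\sum_\chi|\widehat\Phi(\chi)|\chi(1)$. Under GRH and AHC, the sum of $\Phi$ over Frobenius classes of norm at most $x$ has main term $(\E\Phi)x$ and error term $\lambda(\Phi)x^{1/2}$, up to logarithms; see \cite{MMS} and \cite[Th\'eor\`eme 1]{Be}. If $M$ has multiplier $\gamma$ and characteristic polynomial $X^4+a_1X^3+a_2X^2+\gamma a_1X+\gamma^2$, put
\[
\Delta_M=a_1^2-4a_2+8\gamma.
\]
For odd $m$, the polynomial has the form $(X^2-aX+\gamma)(X^2-bX+\gamma)$ exactly when $\Delta_M$ is a square.

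\begin{theorem}\label{limit}
Let $x\geq2$, and let $m$ be odd with $1<m\leq e^x$. Let $\Phi\geq0$ be a class function on $\GSp_4(\Z/m\Z)$ whose mean over
$\mathcal S(m)=\{M:\Delta_M\text{ is the square of a unit}\}$
is at least $1$. Then, for every $\epsilon>0$,
\[
(\E\Phi)\,x+\lambda(\Phi)\,x^{1/2}\gg_\epsilon x^{13/14-\epsilon}.
\]
\end{theorem}

The proof in \cite{Wa} applies the square sieve \cite{HB} to the symbols $\leg{\Delta_M}{\ell}$, in fields of degree about $(\ell\ell')^{10}$. We use instead the number of Frobenius-stable lines in $A[\ell]$. For fixed $\ell$, its mean over $\fp$ is $1$. For fixed $\fp$, its mean over $\ell$ is at least the number of irreducible factors of the Frobenius polynomial. A second moment therefore detects the split primes, and it only involves Dedekind zeta functions of degree about $(\ell\ell')^3$. The remaining primes counted by $\pi'_{A,\spl}$ have unusually many fixed points in another small permutation representation, and a first moment bounds them.

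Several ingredients are borrowed. That the mean number of roots modulo $\ell$ counts irreducible factors is due to Kronecker, and Breuillard and Varj\'u \cite{BV} used this under GRH to prove irreducibility of random polynomials. Choosing class functions with small $\lambda(\Phi)$ is the theme of Bella\"iche \cite{Be}. Passing to a subgroup and averaging over the auxiliary prime goes back to Serre \cite{Se81} and Murty, Murty and Saradha \cite{MMS}; see \cite{CW} for generic abelian varieties.

The two applications in \cite{Wa} improve as follows.

\begin{corollary}\label{cor}
Assume GRH, and let $A/K$ be an abelian surface with $\End_{\overline K}(A)=\Z$. Among the primes $\fp\nmid N_A$ of norm $q\leq x$, there are
\begin{enumerate}
\item[(i)] $O(x^{13/14})$ for which $\overline A_\fp$ is not isogenous over $\F_\fp$ to the Jacobian of a smooth curve;
\item[(ii)] $O(x^{5/6}(\log x)^{-2/3})$ for which $|\overline A_\fp(\F_\fp)|=(q+1\pm\lfloor2\sqrt q\rfloor)^2$.
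\end{enumerate}
\end{corollary}

Sections 2, 3 and 4 contain the analytic, group-theoretic and geometric preparations. The results above are proved in Section 5.

\bigskip
\noindent{\bf Notation}
\begin{itemize}
\item The letters $p,\ell,\ell'$ denote rational primes. A number field $L$ has degree $n_L$, absolute discriminant $d_L\geq1$ and von Mangoldt function $\Lambda_L$.
\item Except in Theorem \ref{limit}, $x$ is large. Implied constants may depend on $A$, $K$ and $\theta$, but never on $\fp$, $\ell$ or $m$.
\item We write $\E_S$ for the mean over a finite set $S$, and $\langle\phi,\chi\rangle$ for the mean of $\phi\overline\chi$. The number of prime divisors of $n$ is $\omega(n)$.
\item We fix a smooth function $w:(0,\infty)\to[0,1]$, supported in $[\frac14,2]$, equal to $1$ on $[\frac12,1]$, and with integral $1$. For parameters $x,z\geq1$ we put
\[
W(\fp)=w(N(\fp)/x)\log N(\fp),\qquad c_\ell=w(\ell/z)\log\ell.
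\]
\end{itemize}

\section{Effective Chebotarev estimates for permutation characters}

We assume $\mathrm Z(\theta)$ throughout this section.

\begin{lemma}\label{PIT}
For every number field $L$ and every $y\geq1$,
\[
\sum_{\mathfrak a}\Lambda_L(\mathfrak a)\,w(N(\mathfrak a)/y)=y+O\bigl(y^\theta(\log d_L+n_L)\bigr),
\]
with an implied constant depending only on $w$.
\end{lemma}

\begin{proof}
The Mellin transform $\widetilde w$ is entire, has $\widetilde w(1)=1$, and decays rapidly in vertical strips. The sum equals
$\frac1{2\pi i}\int_{(2)}-\frac{\zeta_L'}{\zeta_L}(s)\widetilde w(s)y^s\,ds$.
Moving the contour to $\operatorname{Re}s=-\frac12$ gives
\[
y-\sum_\rho\widetilde w(\rho)y^\rho+O(n_L)-\frac1{2\pi i}\int_{(-1/2)}\frac{\zeta_L'}{\zeta_L}(s)\widetilde w(s)y^s\,ds.
\]
Here $\rho$ runs over the nontrivial zeros, and $O(n_L)$ accounts for the zero at $s=0$. By \cite[Lemmas 5.4 and 6.2]{LO}, both $\#\{\rho:|\operatorname{Im}\rho-t|\leq1\}$ and $\frac{\zeta_L'}{\zeta_L}(-\frac12+it)$ are $O(\log d_L+n_L\log(|t|+2))$. Since $|y^\rho|\leq y^\theta$, the lemma follows.
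\end{proof}

Let $L'/k$ be a Galois extension of number fields that is unramified outside the primes dividing a positive integer $D$, and let $L\subseteq L'$. Hensel's bound \cite[Proposition 5]{Se81} gives
\begin{equation}\label{hensel}
\frac{\log d_L}{n_L}\leq\frac{\log d_{L'}}{n_{L'}}\leq\frac{\log d_k}{n_k}+\log D+\log[L':k].
\end{equation}

Suppose that $\Gal(K(A[m])/K)$ acts on a finite set $\cX$. For $\fp\nmid mN_A$, let $f_\cX(\fp)$ be the number of fixed points of a Frobenius element at $\fp$. For $\fp\mid mN_A$, put $f_\cX(\fp)=0$.

\begin{proposition}\label{fixed}
If the action has $r$ orbits, then
\[
\sum_{\fp}f_\cX(\fp)W(\fp)=rx+O\bigl(|\cX|\,x^\theta\log 2m\bigr).
\]
\end{proposition}

\begin{proof}
By additivity we may assume $r=1$. Let $L$ be the fixed field of a point stabilizer, so that $[L:K]=|\cX|$. The extension $K(A[m])/K$ is unramified outside $mN_A$ and has degree at most $m^{4g^2}$. Hence \eqref{hensel} gives $\log d_L+n_L\ll|\cX|\log2m$.

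For $\fp\nmid mN_A$, the number of primes of $L$ with relative norm $\fp$ is $f_\cX(\fp)$. Our sum is therefore a part of the sum in Lemma \ref{PIT}, with $y=x$. For any $\fp$ and $j\geq1$, the sum of $\Lambda_L$ over the ideals of relative norm $\fp^j$ is at most $|\cX|\log N(\fp)$. So the omitted terms with $j\geq2$ contribute $O(|\cX|x^{1/2})$, and those with $j=1$ and $\fp\mid mN_A$ contribute $O(|\cX|\log2m)$.
\end{proof}

We also need to average over the auxiliary prime. For a number field $E$, let $r_E(\ell)$ be the number of primes of $E$ of norm $\ell$.

\begin{lemma}\label{aux}
Suppose that $n_E\leq n$, and that $D\geq2$ is divisible by every prime that ramifies in $E$. Then
\[
\sum_{\ell\nmid D}c_\ell\,r_E(\ell)=z+O_n(z^\theta\log D).
\]
\end{lemma}

\begin{proof}
Applying \eqref{hensel} to the Galois closure of $E/\Q$ gives $\log d_E\ll_n\log D$. Now use Lemma \ref{PIT}. The ideals whose norm is a proper prime power contribute $O_n(z^{1/2})$, and those of prime norm dividing $D$ contribute $O_n(\log D)$.
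\end{proof}

\section{Actions and characters of finite symplectic groups}

Let $\ell$ be an odd prime. Write $G(m)=\GSp_{2g}(\Z/m\Z)$, let $\mu$ be the multiplier, and put $G^\gamma(\ell)=\{M\in G(\ell):\mu(M)=\gamma\}$.

\subsection{Three permutation representations}
Let $n_0$ be the least common multiple of the orders of all roots of unity of degree at most $(2g)!$ over $\Q$. Put $U_\ell=\{t\in\F_\ell^\times:t^{n_0}=1\}$. We use the following sets.
\begin{itemize}
\item $\cX_\ell$ is the set of lines in $\F_\ell^{2g}$, with the natural action of $G(\ell)$.
\item $\cY_\ell$ is the set of nonzero products $u\wedge v$ of orthogonal vectors $u,v\in\F_\ell^{2g}$, modulo scaling by $U_\ell$. An element $M\in G(\ell)$ acts by $u\wedge v\mapsto\mu(M)^{-1}Mu\wedge Mv$.
\item $\cY_\ell^{\mathrm{RM}}$ is the set of nonzero tensors $u\otimes v$ with $u,v\in\F_\ell^2$, modulo scaling by $U_\ell$. A pair $(M_1,M_2)\in\GL_2(\F_\ell)^2$ with common determinant $\gamma$ acts by $u\otimes v\mapsto\gamma^{-1}M_1u\otimes M_2v$.
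\end{itemize}

\begin{lemma}\label{orbits}
\begin{enumerate}
\item[(i)] The group $G(\ell)$ is transitive on $\cX_\ell$ and has three orbits on $\cX_\ell\times\cX_\ell$. Moreover $|\cX_\ell|\ll\ell^{2g-1}$.
\item[(ii)] The group $G(\ell)$ is transitive on $\cY_\ell$, and $|\cY_\ell|\ll\ell^{4g-4}$.
\item[(iii)] The group $\SL_2(\F_\ell)^2$ is transitive on $\cY_\ell^{\mathrm{RM}}$, and $|\cY_\ell^{\mathrm{RM}}|\ll\ell^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Witt's theorem, $\Sp_{2g}(\F_\ell)$ is transitive on nonzero vectors, and on independent pairs with a given symplectic product. This gives the transitivity in (i) and (ii). The three orbits consist of the pairs of equal lines, of distinct orthogonal lines, and of non-orthogonal lines. There are $(\ell^{2g}-1)(\ell^{2g-1}-\ell)$ independent orthogonal pairs $(u,v)$, and each value of $u\wedge v$ arises from $\ell^3-\ell$ of them. This bounds $|\cY_\ell|$. For (iii), $\SL_2(\F_\ell)$ is transitive on nonzero vectors, and there are $(\ell^2-1)^2/(\ell-1)$ nonzero tensors $u\otimes v$.
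\end{proof}

\subsection{The quadratic character of the discriminant}
In this subsection $g=2$. It is needed only for Theorem \ref{limit}.

Put $R_+=\F_\ell\times\F_\ell$ and $R_-=\F_{\ell^2}$. Identify the symplectic space $\F_\ell^4$ with $R_\pm^2$, equipped with the form $\operatorname{Tr}_{R_\pm/\F_\ell}\circ\det$. The elements of $G^\gamma(\ell)$ that commute with $R_\pm$ form the set
\[
H_\pm^\gamma=\{h\in\GL_2(R_\pm):\det h=\gamma\}.
\]
For $h\in H_\pm^\gamma$, the trace $\tr h$ is taken in $R_\pm$.

\begin{lemma}\label{integration}
If a function $\phi$ on $G^\gamma(\ell)$ is invariant under conjugation by $\Sp_4(\F_\ell)$, then
\[
\E_{G^\gamma(\ell)}\bigl(\phi\cdot\mathbf 1_{\leg{\Delta}{\ell}=\pm1}\bigr)
=\tfrac12\,\E_{H_\pm^\gamma}\bigl(\phi\cdot\mathbf 1_{\tr\notin\F_\ell}\bigr).
\]
\end{lemma}

\begin{proof}
Let $h\in H_\pm^\gamma$ have trace $t$, with conjugate $t'$. Then $h+\gamma h^{-1}=t$ and $\Delta_h=(t-t')^2$. So $\leg{\Delta_h}{\ell}$ is $0$ if $t\in\F_\ell$, and is $\pm1$ otherwise.

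Conversely, let $M\in G^\gamma(\ell)$ satisfy $\leg{\Delta_M}{\ell}=\pm1$. The operator $\tau=M+\gamma M^{-1}$ is self-adjoint. It is annihilated by $Y^2+a_1Y+a_2-2\gamma$, which has discriminant $\Delta_M$, and its characteristic polynomial is the square of this quadratic. Hence $\F_\ell[\tau]\simeq R_\pm$, and $\F_\ell^4$ is free of rank $2$ over this algebra. By self-adjointness, the symplectic form is the trace of a perfect alternating $\F_\ell[\tau]$-bilinear form. A symplectic basis for that form shows that $\F_\ell[\tau]$ is conjugate to $R_\pm$ under $\Sp_4(\F_\ell)$.

Any conjugate of $R_\pm$ that commutes with $M$ contains $\tau$, so there is exactly one such conjugate. The normalizer of $R_\pm$ in $\Sp_4(\F_\ell)$ is generated by $\SL_2(R_\pm)$ and the involution of $R_\pm$, so it has order $2|H_\pm^\gamma|$. Summing over the conjugates of $R_\pm$ gives the formula.
\end{proof}

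\begin{proposition}\label{sign}
The proportion of $M\in G(\ell)$ with $\leg{\Delta_M}{\ell}=1$ is at least $\frac12(1-\frac1{\ell-1})$. Moreover, there is a class function $\sigma_\ell:G(\ell)\to[-1,1]$ of mean zero, equal to $\leg{\Delta_M}{\ell}$ whenever $\Delta_M\neq0$, such that
\begin{equation}\label{fourier}
|\langle\sigma_\ell,\chi\rangle|\leq C\chi(1)\ell^{-3}
\end{equation}
for every irreducible character $\chi$ of $G(\ell)$. The constant $C$ is absolute.
\end{proposition}

\begin{proof}
Among the $2\times2$ matrices over $\F_q$ with a given nonzero determinant, each trace occurs with proportion at most $1/(q-1)$. So the proportion $u_\pm=u_\pm(\gamma)$ of $h\in H^\gamma_\pm$ with $\tr h\in\F_\ell$ satisfies $0<u_\pm\leq1/(\ell-1)$. By Lemma \ref{integration}, the symbol $\leg{\Delta}{\ell}$ takes the values $1,-1,0$ on $G^\gamma(\ell)$ with proportions
\[
\tfrac12(1-u_+),\qquad\tfrac12(1-u_-),\qquad\tfrac12(u_++u_-).
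\]
This proves the first assertion. For $M\in G^\gamma(\ell)$ with $\Delta_M=0$, define $\sigma_\ell(M)=(u_+-u_-)/(u_++u_-)$. Then $\sigma_\ell$ has mean zero on every $G^\gamma(\ell)$, and it is invariant under multiplication by scalars.

We always have $|\langle\sigma_\ell,\chi\rangle|\leq1$, so in proving \eqref{fourier} we may assume $\ell\geq5$. We use two standard facts.
\begin{enumerate}
\item[(a)] The irreducible characters of $\Sp_4(\F_\ell)$ of degree less than $\ell(\ell-1)^2/2$ are the trivial character and the four distinct constituents, of degrees $(\ell^2\pm1)/2$, of the two Weil characters \cite{Sr}.
\item[(b)] Conjugation by a similitude with nonsquare multiplier interchanges the two Weil characters. If $\xi$ is one of them, its constituents are $\frac12(\xi(h)\pm\xi(-h))$, and $|\xi(h)|^2$ is the number of vectors fixed by $h$. The restriction of $\xi$ to $\SL_2(R_-)$ is a Weil character, and its restriction to $\SL_2(R_+)$ is a product of Weil characters of the two factors. In particular, both restrictions have mean zero \cite{Ge,Ho}.
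\end{enumerate}
If $\chi(1)\geq\ell(\ell-1)^2/2$, then \eqref{fourier} is clear. If $\chi$ factors through $\mu$, then $\langle\sigma_\ell,\chi\rangle=0$. In the remaining case, Clifford theory shows that $\chi$ is induced from the index two subgroup $\F_\ell^\times\Sp_4(\F_\ell)$, and that its restriction to $\Sp_4(\F_\ell)$ is a sum of two Weil constituents. Then $\chi(1)=\ell^2\pm1$. By the scalar invariance of $\sigma_\ell$, it suffices to show that $\E_{\Sp_4(\F_\ell)}(\sigma_\ell\xi)\ll1/\ell$ for both Weil characters $\xi$.

Let $I_+,I_-,I_0$ be the contributions to the mean of $\xi$ from the sets where $\leg{\Delta}{\ell}=1,-1,0$. Since $I_++I_-+I_0=0$, we only need $I_\pm\ll1/\ell$. By Lemma \ref{integration} and (b),
\[
I_\pm=-\tfrac12\,\E_{\SL_2(R_\pm)}\bigl(\xi\cdot\mathbf 1_{\tr\in\F_\ell}\bigr).
\]
If $\tr h\in\F_\ell\setminus\{2\}$, then $|\xi(h)|=1$, so these $h$ contribute at most $u_\pm$ to the last mean. The elements of trace $2$ have proportion at most $(\ell-1)^{-2}$. The mean of $|\xi|^2$ on $\SL_2(R_\pm)$ is the number of orbits on $R_\pm^2$, which is at most $4$. By Cauchy--Schwarz, the elements of trace $2$ contribute at most $2/(\ell-1)$.
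\end{proof}

\section{Frobenius at primes of split reduction}

\subsection{Stable lines}
Let $\fp\nmid N_A$ have norm $q$. Let $\varpi$ be the Frobenius endomorphism of $\overline A_\fp$, with characteristic polynomial $P_\fp\in\Z[X]$. The roots of $P_\fp$ have absolute value $\sqrt q$ and are permuted by $\alpha\mapsto q/\alpha$. For $\ell\nmid q$, a Frobenius element at $\fp$ acts on $A[\ell]$ as $\varpi$ acts on $\overline A_\fp[\ell]$, and it multiplies the Weil pairing by $q$.

Write $E_\fp$ for the splitting field of $P_\fp$, and $P_\fp^*$ for the product of the distinct monic irreducible factors of $P_\fp$. Put
\[
D_\fp=q\,|\disc P_\fp^*|.
\]
Then $\log D_\fp\ll\log q$. The field $E_\fp$ has degree at most $(2g)!$ and is unramified outside $D_\fp$. We identify $\cX_\ell$ with the set of lines in $A[\ell]$, and abbreviate $f_{\cX_\ell}$ to $f_\ell$.

\begin{lemma}\label{lines}
Write $P_\fp=Q_1\cdots Q_s$ with the $Q_i$ monic and irreducible, not necessarily distinct, and put $E_i=\Q[X]/(Q_i)$. If $\ell\nmid D_\fp$, then
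\[
f_\ell(\fp)\geq r_{E_1}(\ell)+\dots+r_{E_s}(\ell).
\]
If in addition $P_\fp$ has a repeated root and $\ell$ splits completely in $E_\fp$, then $f_\ell(\fp)\geq\ell+1$.
\end{lemma}

\begin{proof}
The element $\varpi$ is central in the semisimple algebra $\End_{\F_\fp}(\overline A_\fp)\otimes\Q$, so $P_\fp^*(\varpi)=0$. As $P_\fp^*$ is separable modulo $\ell$, Frobenius acts semisimply on $A[\ell]$. A root of $P_\fp$ in $\F_\ell$ of multiplicity $e$ therefore gives an eigenspace of dimension $e$. This contains $(\ell^e-1)/(\ell-1)\geq e$ stable lines. By Dedekind's theorem, $Q_i$ has $r_{E_i}(\ell)$ roots in $\F_\ell$. Both claims follow.
\end{proof}

\subsection{Multiplicative relations between eigenvalues}

\begin{lemma}\label{relation}
Suppose that $P_\fp$ is irreducible and $\overline A_\fp$ is not absolutely simple. Then $P_\fp$ has roots $\alpha,\beta$ with $\beta\notin\{\alpha,q/\alpha\}$ and $(\alpha\beta/q)^{n_0}=1$.
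\end{lemma}

\begin{proof}
For some $n\geq1$, the characteristic polynomial of $\varpi^n$ is reducible. Its roots are all conjugate, so two of them coincide. Thus $P_\fp$ has distinct roots $\alpha,\alpha'$ whose ratio is a root of unity. Put $\beta=q/\alpha'$. Then $\beta\neq q/\alpha$, and $\alpha\beta/q$ is a root of unity.

If $\beta=\alpha$, then by conjugation every root of $P_\fp$ is $\sqrt q$ times a root of unity. In that case replace $\beta$ by any root outside $\{\alpha,q/\alpha\}$, which exists because $2g\geq4$. Finally, $\alpha\beta/q$ lies in $E_\fp$, so its order divides $n_0$.
\end{proof}

Now let $A$ be as in Theorem \ref{RM}. After a $K$-isogeny we may assume $\End_K(A)=\mathcal O_F$. For each $\fp\nmid N_A$ there is an $a\in\mathcal O_F$ such that Frobenius acts on $A[\fl]$ with characteristic polynomial $X^2-aX+q\bmod\fl$, for all primes $\fl\nmid q$ of $F$ \cite{Ri}. If $a'$ is the conjugate of $a$, then
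\[
P_\fp=(X^2-aX+q)(X^2-a'X+q).
\]

\begin{lemma}\label{relationRM}
In this setting, suppose that $\overline A_\fp$ is not absolutely simple. Then there are roots $\alpha$ of $X^2-aX+q$ and $\beta$ of $X^2-a'X+q$ with $(\alpha\beta/q)^{n_0}=1$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a root of the first factor. If $a\in\Z$, take $\beta=q/\alpha$. Suppose that $a\notin\Z$. If $\alpha$ is real, then $\alpha^2=q$ and $a=2\alpha$. Hence $a'=-a$, and we take $\beta=-\alpha$. If $\alpha$ is not real, then $\Q(\alpha)$ properly contains $\Q(a)=F$. So $P_\fp$ is irreducible, and the two roots given by Lemma \ref{relation} belong to different factors.
\end{proof}

\section{Proofs of the theorems and the corollary}

\subsection{Two moment estimates}
We assume $\mathrm Z(\theta)$ in this subsection. In both proofs it suffices to count the primes with $x/2<N(\fp)\leq x$, and then to sum over dyadic intervals. For these primes $W(\fp)\gg\log x$.

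\begin{proposition}\label{second}
If $A$ is generic, then
\[
\#\{\fp\nmid N_A:N(\fp)\leq x,\ P_\fp\text{ is reducible over }\Q\}\ll x^{1-\frac{1-\theta}{4g-1}}.
\]
\end{proposition}

\begin{proof}
Take $z=x^{(1-\theta)/(4g-1)}$ and put
\[
S(\fp)=\sum_\ell c_\ell\,(f_\ell(\fp)-1).
\]
Only primes $\ell\in[z/4,2z]$ occur. For large $x$ and two such primes $\ell\neq\ell'$, the Galois group of $K(A[\ell\ell'])/K$ is $G(\ell)\times G(\ell')$. It is therefore transitive on $\cX_\ell\times\cX_{\ell'}$.

Apply Proposition \ref{fixed} to a single point, to $\cX_\ell$, to $\cX_\ell\times\cX_{\ell'}$ and to $\cX_\ell\times\cX_\ell$. By Lemma \ref{orbits}(i), the numbers of orbits are $1$, $1$, $1$ and $3$. Allowing now $\ell=\ell'$, we obtain
\begin{equation}\label{cov}
\sum_{\fp\nmid N_A}(f_\ell(\fp)-1)(f_{\ell'}(\fp)-1)W(\fp)=2x\,\mathbf 1_{\ell=\ell'}+O(z^{4g-2}x^\theta\log z).
\end{equation}
Since $\sum c_\ell\ll z$ and $\sum c_\ell^2\ll z\log z$, it follows that
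\begin{equation}\label{variance}
\sum_{\fp\nmid N_A}S(\fp)^2W(\fp)\ll(xz+z^{4g}x^\theta)\log x.
\end{equation}

Suppose that $N(\fp)\leq x$ and that $P_\fp$ has $s\geq2$ irreducible factors, counted with multiplicity. Use Lemma \ref{lines} for $\ell\nmid D_\fp$, and $f_\ell(\fp)\geq0$ for the other $\ell$. Then apply Lemma \ref{aux} to each $E_i$ and to $\Q$. This gives
\[
S(\fp)\geq\sum_{i=1}^s\sum_{\ell\nmid D_\fp}c_\ell\,r_{E_i}(\ell)-\sum_\ell c_\ell
=(s-1)z+O(z^\theta\log x)\geq\frac z2
\]
for large $x$, uniformly in $\fp$. By \eqref{variance}, the number of such primes with $N(\fp)>x/2$ is
\[
\ll\frac xz+z^{4g-2}x^\theta\ll x^{1-\frac{1-\theta}{4g-1}}.\qedhere
\]
\end{proof}

\begin{proposition}\label{first}
Let $\mathcal R$ be a set of primes of good reduction, let $k\geq1$, and let $F$ be $\Q$ or a fixed quadratic field. Suppose that, for every large $\ell$ that splits completely in $F$, the group $\Gal(K(A[\ell])/K)$ acts transitively on a set $\mathcal Z_\ell$ of size $O(\ell^k)$. Suppose also that $f_{\mathcal Z_\ell}(\fp)\gg\ell$ whenever $\fp\in\mathcal R$, $\ell\nmid D_\fp$, and $\ell$ splits completely in $FE_\fp$. Then
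\[
\#\{\fp\in\mathcal R:N(\fp)\leq x\}\ll x^{1-\frac{1-\theta}k}(\log x)^{-1+\frac1k}.
\]
\end{proposition}

\begin{proof}
Take $z=(x^{1-\theta}/\log x)^{1/k}$, and put $V(\fp)=\sum c_\ell f_{\mathcal Z_\ell}(\fp)$, summed over the $\ell$ that split completely in $F$. By Proposition \ref{fixed},
\[
\sum_\fp V(\fp)W(\fp)\ll z(x+z^kx^\theta\log x)\ll zx.
\]
Let $\fp\in\mathcal R$ have norm at most $x$. The field $E=FE_\fp$ is Galois over $\Q$ and has bounded degree. For unramified $\ell$, the number $r_E(\ell)$ is $n_E$ if $\ell$ splits completely, and $0$ otherwise. Lemma \ref{aux}, with $D=d_FD_\fp$, shows that the sum of $c_\ell$ over the completely split $\ell\nmid D$ is $\gg z$. Hence $V(\fp)\gg z^2$. As $V\geq0$ everywhere, the number of $\fp\in\mathcal R$ with $x/2<N(\fp)\leq x$ is $O(x/(z\log x))$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Proposition \ref{second} bounds the primes with $P_\fp$ reducible. Let $\mathcal R$ be the set of primes for which $P_\fp$ is irreducible and $\overline A_\fp$ is not absolutely simple.

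Take $\fp\in\mathcal R$, with $\alpha,\beta$ as in Lemma \ref{relation}. Let $\ell\nmid D_\fp$ be large and split completely in $E_\fp$. Modulo a prime above $\ell$, the roots of $P_\fp$ become distinct elements of $\F_\ell$. So the reductions of $\alpha$ and $\beta$ satisfy $\tilde\alpha\neq\tilde\beta$ and $\tilde\alpha\tilde\beta\neq q$.

Let $u,v\in A[\ell]$ be eigenvectors of Frobenius for $\tilde\alpha,\tilde\beta$. They are independent. They are also orthogonal, because Frobenius multiplies their symplectic product both by $\tilde\alpha\tilde\beta$ and by $q$. In the action on $\cY_\ell$, Frobenius multiplies $u\wedge v$ by $\tilde\alpha\tilde\beta/q\in U_\ell$. It therefore fixes the class of every nonzero multiple of $u\wedge v$, and
\[
f_{\cY_\ell}(\fp)\geq(\ell-1)/n_0.
\]
By Lemma \ref{orbits}(ii), Proposition \ref{first} applies with $F=\Q$ and $k=4g-4$. Thus $\mathcal R$ has $O(x^{1-(1-\theta)/(4g-4)})$ elements of norm at most $x$, which is smaller than the bound in Proposition \ref{second}. This proves the general statement. For $g=2$ and $\theta=\frac12$ the exponent is $13/14$.\qed

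\subsection{Proof of Theorem \ref{RM}}
For large $\ell$ that splits in $F$ as $\fl\fl'$, we have $A[\ell]=A[\fl]\oplus A[\fl']$, and
\[
\Gal(K(A[\ell])/K)=\{(M_1,M_2)\in\GL_2(\F_\ell)^2:\det M_1=\det M_2\};
\]
see \cite{Ri} and \cite[Remark 1.6]{Lo}. By Lemma \ref{orbits}(iii), this group is transitive on $\cY_\ell^{\mathrm{RM}}$.

Suppose that $\overline A_\fp$ is not absolutely simple, and take $\alpha,\beta$ as in Lemma \ref{relationRM}. Let $\ell\nmid D_\fp$ split completely in $FE_\fp$, and reduce modulo a prime of this field above $\fl$. Then $\tilde\alpha\in\F_\ell$ is an eigenvalue of Frobenius on $A[\fl]$. Since $a'\bmod\fl$ and $a\bmod\fl'$ are the same element of $\F_\ell$, the reduction $\tilde\beta$ is an eigenvalue on $A[\fl']$.

If $u,v$ are corresponding eigenvectors, then Frobenius multiplies $u\otimes v$ by $\tilde\alpha\tilde\beta/q\in U_\ell$. So it has at least $(\ell-1)/n_0$ fixed points on $\cY_\ell^{\mathrm{RM}}$. Proposition \ref{first} with $k=3$ completes the proof.\qed

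\subsection{Proof of Theorem \ref{CM}}
Since $A$ is absolutely simple, $F$ has no imaginary quadratic subfield \cite[\S8.4]{Sh}. All its proper subfields are therefore real. Reduction embeds $F$ in $\End_{\F_\fp}(\overline A_\fp)\otimes\Q$, where it is its own centralizer because it has degree $2g$. Hence $\varpi\in\mathcal O_F$ and $\varpi\overline\varpi=q$. The characteristic polynomial of the endomorphism $\varpi^n$ is that of $\varpi^n$ as an element of $F$.

If $\overline A_\fp$ is not absolutely simple, then this polynomial is reducible for some $n\geq1$. So $\varpi^n$ lies in a proper subfield of $F$ and is real. It follows that $\varpi^{2n}=q^n$, and hence $(\varpi)^2=(q)$ as ideals of $\mathcal O_F$. If $q$ is prime, it must ramify in $F$. Thus all but finitely many of the primes counted have residue degree at least $2$, and there are $O(x^{1/2}/\log x)$ of these.

For the lower bound, let $L$ be the Galois closure of $KF$ over $\Q$. By the Chebotarev density theorem, there are $\gg x^{1/2}/\log x$ primes $p\leq x^{1/2}$, with $p\nmid d_LN_A$, whose Frobenius class in $L$ contains complex conjugation. A prime $\fp$ of $K$ above such a $p$ has norm at most $p^2\leq x$. Every prime of $F$ above $p$ is stable under the CM involution, so $(\varpi)=(\overline\varpi)$. By Kronecker's theorem, $\varpi/\overline\varpi$ is a root of unity, and so a power of $\varpi$ is rational. Then $\overline A_\fp$ is geometrically isogenous to the square of a supersingular elliptic curve \cite[Theorem 2]{Ta}.\qed

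\subsection{Proof of Theorem \ref{limit}}
We construct a probability density $\nu$ on $G(m)$ that gives mass about $x^{-1/14}$ to $\mathcal S(m)$, although its Fourier coefficients are as small as GRH and AHC would require.

Since $\lambda(\Phi)\geq\max\Phi\geq1$, we may assume that $x$ is large. Put $T=x^{1/7}$, and let
\[
b(t)=\frac1T\left(\frac{\sin(\pi t/T)}{\pi t/T}\right)^2,\qquad\text{so that}\qquad\widehat b(y)=\max(0,1-T|y|).
\]
For odd squarefree $d$, put $B(d)=\sum_{n\in\Z}b(n)\leg nd$. Poisson summation gives $B(1)=1$. For $d>1$ the character $\leg{\cdot}{d}$ is primitive, and Poisson summation gives
$|B(d)|=d^{-1/2}\bigl|\sum_{j\neq0}\leg jd\widehat b(j/d)\bigr|$. Therefore
\begin{equation}\label{poisson}
B(d)=0\quad(1<d\leq T),\qquad|B(d)|\leq\frac{2\sqrt d}T\quad(d>T).
\end{equation}
Regard the functions $\sigma_\ell$ of Proposition \ref{sign} as functions on $G(m)$, and define
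\[
\nu_n=\prod_{\ell\mid m}\Bigl(1+\leg n\ell\sigma_\ell\Bigr)\geq0,\qquad\nu=\sum_{n\in\Z}b(n)\nu_n.
\]

We first bound $\E(\Phi\nu)$ from above. Write a nontrivial irreducible character of $G(m)=\prod_{\ell^e\|m}G(\ell^e)$ as $\chi=\bigotimes\chi_\ell$. Let $d>1$ be the product of the primes $\ell$ with $\chi_\ell$ nontrivial. Each $\sigma_\ell$ has mean zero, so
\[
\langle\nu,\chi\rangle=B(d)\prod_{\ell\mid d}\langle\sigma_\ell,\chi_\ell\rangle.
\]
This vanishes unless $d>T$ and every $\chi_\ell$ factors through $G(\ell)$. In that case \eqref{fourier} and \eqref{poisson} give
\[
|\langle\nu,\chi\rangle|\leq2C^{\omega(d)}d^{-5/2}T^{-1}\chi(1)\ll_\epsilon T^{-7/2+\epsilon}\chi(1)
\]
for small $\epsilon>0$. As $\E\nu=1$, we conclude that
\begin{equation}\label{upper}
\E(\Phi\nu)\leq\E\Phi+O_\epsilon\bigl(\lambda(\Phi)T^{-7/2+\epsilon}\bigr).
\end{equation}

For a lower bound, keep only the terms $n=j^2$ with $1\leq j\leq\sqrt{T/2}$. For these, $b(n)\gg1/T$. The set $\mathcal S(m)$ consists of the $M$ with $\leg{\Delta_M}{\ell}=1$ for all $\ell\mid m$, and on it $\nu_{j^2}\geq2^{\omega(m)-\omega(j)}$. The hypothesis on $\Phi$ and the first part of Proposition \ref{sign} give
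\[
\E(\Phi\nu_{j^2})\geq2^{-\omega(j)}\prod_{\ell\mid m}\Bigl(1-\frac1{\ell-1}\Bigr)\gg\frac{2^{-\omega(j)}}{\log\log3m}\gg_\epsilon T^{-\epsilon}.
\]
Hence $\E(\Phi\nu)\gg_\epsilon T^{-1/2-\epsilon}$. Compare this with \eqref{upper} and multiply by $x$. Since $xT^{-1/2}=x^{13/14}$ and $xT^{-7/2}=x^{1/2}$, the theorem follows.\qed

\subsection{Proof of Corollary \ref{cor}}
Over a finite field, every absolutely simple abelian surface is isogenous to the Jacobian of a smooth curve \cite[Theorem 4.3]{MN}. So (i) follows from Theorem \ref{main}.

For a prime as in (ii), we have $P_\fp=(X^2\pm\lfloor2\sqrt q\rfloor X+q)^2$ by \cite[Corollaries 2.2 and 2.14]{AHL}. By the last part of Lemma \ref{lines}, Proposition \ref{first} applies to the set of all primes for which $P_\fp$ has a repeated root, with $F=\Q$, $\mathcal Z_\ell=\cX_\ell$ and $k=3$.\qed

\section{Final remarks}

\subsection{Sharpness of Theorem \ref{limit}}
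Let $g=2$ and $z=x^{1/14}$. View the sum $S$ from the proof of Proposition \ref{second} as a class function on $G(m)$, where $m$ is the product of the primes in $[z/4,2z]$.

For an element of $H_+^\gamma$ whose two components have distinct traces, the stable lines are those of the two components. By Lemma \ref{integration}, the mean of $f_\ell$ over $\mathcal S(\ell)$ is therefore $2+O(1/\ell)$. By Cauchy--Schwarz, $\Phi=(2S/z)^2$ satisfies the hypothesis of Theorem \ref{limit} for large $x$. It has $\E\Phi\ll(\log z)/z$. Since each $f_\ell-1$ is a character of degree $O(z^3)$, it also has $\lambda(\Phi)\ll z^6$. So this weight attains the bound of Theorem \ref{limit} up to a factor $x^\epsilon$.

\subsection{The conjecture \eqref{AH}}
Theorem \ref{limit} limits a method, and it gives no lower bound for $\pi_{A,\spl}(x)$. It shows that changing the sieve weights cannot lower the exponent as long as each character sum is bounded separately by GRH. A power saving in the error term of \eqref{cov}, even on average over $\ell$ and $\ell'$, would lower it. We do not know how to prove one.

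\end{document}
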